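\documentclass[12pt,a4paper,leqno]{article}

\usepackage[american]{babel}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\bfone}{\boldsymbol{1}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Facts}[subsection]{Facts}
\newtheorem{Ex}[subsection]{Example}
\newtheorem{Rem}[subsection]{Remark}
\newtheorem{Def}[subsection]{Definition}
\newtheorem{Num}[subsection]{}

\allowdisplaybreaks

\title{\bf Quartic Potentials, Strongly Regular Graphs, Steiner Systems,
and a Problem of Rychkov and Stergiou}
\author{Claude}
\date{Autonomous unpublished manuscript}

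\begin{document}

\maketitle

\begin{abstract}
The one-loop fixed points of the renormalization group for $N$ scalar fields in dimension
$4-\eps$ are the quartic forms $V$ on $\RR^N$ with
\[V=\frac12\sum_{i,j}(\partial_i\partial_jV)^2.\]
Rychkov and Stergiou asked whether, for some $N\geq2$, there is a real solution whose only
orthogonal symmetries are $\pm\bfone$. We show that there is. For infinitely many $N$ we
find more than $N^{N/2}$ inequivalent solutions of this kind, all of them nondegenerate.
They are built from strongly regular graphs, Steiner systems and Hadamard matrices.
\end{abstract}

\section{Introduction}

Since the work of Wilson and Fisher \cite{WF}, critical phenomena have been studied
through the renormalization group flow of scalar field theories in dimension $4-\eps$.
A theory with $N$ real fields is specified by a quartic potential
\[\textstyle V(\phi)=\frac1{24}\sum\lambda_{ijkl}\phi_i\phi_j\phi_k\phi_l,\]
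where $\lambda$ is a real symmetric tensor. After rescaling, the fixed points of the flow
at one loop are the solutions of
\begin{equation}\label{Tensor}
\lambda_{ijkl}=\sum_{m,n}\big(\lambda_{ijmn}\lambda_{mnkl}+\lambda_{ikmn}\lambda_{mnjl}
+\lambda_{ilmn}\lambda_{mnjk}\big),
\end{equation}
see \cite{BLZ,RS}. This is an algebraic equation, and it is invariant under $O(N)$.

The usual way to solve it is to prescribe a large subgroup of $O(N)$, so that only a few
invariant quartic forms remain. Many solutions of this type are collected in \cite{OS1,RS}.
Every potential is invariant under $\ZZ_2=\{\pm\bfone\}$. Rychkov and Stergiou \cite{RS}
observed that all known fixed points with $N\geq2$ have further symmetries. They posed the
problem of constructing a real, fully interacting one-loop fixed point with $N\geq2$ and
symmetry group exactly $\ZZ_2$, or of proving that none exists. Later work classified or
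searched numerically for fixed points with small $N$, without assuming any symmetry
\cite{CSVZ,HT,OS2}. We are not aware of an earlier solution of the problem.

Our starting point is the paper of Deninger, Grundh\"ofer and Kramer \cite{DGK} on the
analogous equation $R^2+R^\#=\theta R$ for curvature tensors. They reduce it to a matrix
equation which involves both the ordinary product and the Hadamard product, and they solve
this equation with strongly regular graphs. The algebra of such a graph is closed under both
products, so the argument uses only the parameters of the graph. Thus combinatorial
regularity can do the work that is usually done by a group.

A literal transfer of their diagonal ansatz to (\ref{Tensor}) leaves all sign changes of the
coordinates as symmetries, see~\ref{Diagonal}. We remove these by replacing the coordinate
axes with a slightly larger system of equiangular lines, which again comes from a strongly
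regular graph. It then remains to find suitable systems without symmetry. We obtain the
following result.

\begin{Thm}\label{MainA}
There exist real, fully interacting solutions of (\ref{Tensor}) with $N\geq2$ whose symmetry
group is $\{\pm\bfone\}$. For example, there is one with $N=373321$.

Let $q\equiv31\pmod{36}$ be a sufficiently large prime, and put
\[r=2q+1,\qquad N=\tfrac19(8r+1)(8r+9).\]
Then there are more than $N^{N/2}$ pairwise inequivalent such solutions on $\RR^N$, with the
following additional properties.

They are nondegenerate: the kernel of the linearized equation consists of the infinitesimal
rotations. They satisfy the trace condition $\sum_k\lambda_{ijkk}=z\delta_{ij}$. They all have
the same norm, and $\|\lambda\|^2/N$ tends to $\frac18$ as $q\to\infty$.
\end{Thm}

Nondegeneracy implies that these fixed points extend formally to all orders in $\eps$, see
\ref{Loops}. The trace condition of \cite{BLZ} is normally a consequence of an irreducible
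symmetry group. The constant $\frac18$ is the largest possible, since
$\|\lambda\|^2\leq N/8$ holds for every real fixed point \cite{RS}.
Theorem~\ref{MainA} is deduced at the end of Section~\ref{SteinerSection} from Theorems
\ref{Solutions}, \ref{Nondegenerate} and \ref{Rigid}.

\section{The field-theoretic background}

We fix the terminology, following \cite{RS} and \cite{OS1}.

\begin{Num}
We identify a quartic form $Q$ on $\RR^N$ with the symmetric tensor $T$ for which
$Q(\phi)=T(\phi,\phi,\phi,\phi)$. Tensors and matrices carry the inner product given by the
sum of the products of their entries, with norm $\|\cdot\|$. For quartic forms $P,Q$ we put
\[P*Q=\frac12\sum_{i,j}(\partial_i\partial_jP)(\partial_i\partial_jQ).\]
Equation (\ref{Tensor}) then reads $V*V=V$, and we call its solutions \emph{fixed points}.

Two potentials are \emph{equivalent} if they differ by an element of $O(N)$. The
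\emph{symmetry group} of $V$ is its stabilizer in $O(N)$. One calls $V$ \emph{fully
interacting} if it is not of the form $V_1(\phi')+V_2(\phi'')$ for a nontrivial orthogonal
decomposition $\phi=\phi'+\phi''$. Such a sum is invariant under
$\phi'+\phi''\mapsto\phi'-\phi''$. Hence a potential with symmetry group $\{\pm\bfone\}$ is
automatically fully interacting.
\end{Num}

\begin{Num}\label{Loops}
The \emph{stability operator} of a fixed point $V$ is
\[L(Q)=2V*Q-Q.\]
It is selfadjoint, because $\langle V*Q,Q'\rangle$ is a multiple of
$\sum\lambda_{klij}T_{mnij}T'_{klmn}$. Its kernel contains the tangent space $\so(N)\cdot V$
of the orbit of $V$. We call $V$ \emph{nondegenerate} if $\ker L=\so(N)\cdot V$.

The full beta function is a formal series
\[\beta(W)=-\eps W+W*W+\beta_3(W)+\beta_4(W)+\cdots,\]
where $\beta_j$ is equivariant and homogeneous of degree $j$. If $V$ is nondegenerate, then
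there are formal series $W=\eps V+\eps^2V_2+\cdots$ and $\Omega=\eps^2\Omega_2+\cdots$, with
$\Omega_j\in\so(N)$, such that $\beta(W)=\Omega\cdot W$. Indeed, the coefficient of
$\eps^{j+1}$ in this equation prescribes $L(V_j)-\Omega_j\cdot V$ in terms of the earlier
coefficients, and the image of $L$ is the orthogonal complement of $\so(N)\cdot V$. The term
$\Omega\cdot W$ is a rotation of the fields, cp.~\cite{FGS}. Every symmetry of $W$ is a
symmetry of $V$.
\end{Num}

\begin{Num}\label{Diagonal}
Let $S$ be a symmetric matrix with zero diagonal, and consider
\[\textstyle V=\frac18\sum_{i\neq j}S_{i,j}\phi_i^2\phi_j^2+\frac g{24}\sum_i\phi_i^4.\]
The off-diagonal part of the equation $V*V=V$ is
\[\textstyle\sum_kS_{i,k}S_{k,j}+4S_{i,j}^2=(1-2g)S_{i,j}\quad\text{for }i\neq j.\]
Up to the factor $4$, this is the equation studied in \cite{DGK}. Whatever $S$ is, the
symmetry group of $V$ contains $\ZZ_2^N$. For this reason we need a different ansatz.
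\end{Num}

\section{Seidel matrices}

For background on this section we refer to \cite{BVM} and \cite{Taylor}. We write $\bfone$
for the identity matrix, $\J$ for the matrix with all entries $1$, and $\odot$ for the
entrywise product.

\begin{Def}
A \emph{Seidel matrix} is a real symmetric $n\times n$ matrix $S$ with $S\odot S=\J-\bfone$.
It is \emph{regular} if it has exactly two eigenvalues, that is, if $n\geq2$ and
\[S^2=\theta S+(n-1)\bfone\]
for some real number $\theta$. Two Seidel matrices are \emph{equivalent} if they are conjugate
by a signed permutation matrix. The \emph{automorphisms} of $S$ are the signed permutation
matrices which commute with $S$.
\end{Def}

After sign changes we may assume that the last row of $S$ has no entry $-1$. The entries
$-1$ then define a graph on $n-1$ vertices. If $S$ is regular, this graph is strongly
regular (possibly empty or complete).

\begin{Num}
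Let $S$ be a regular Seidel matrix. Let $1/\mu$ be its positive eigenvalue, with multiplicity
$b$. We put
\[N=n-b,\qquad\rho=\frac nN,\qquad\xi=\frac b{n-1},\qquad c=1-\mu^2.\]
The matrix $G=\bfone-\mu S$ has trace $n$ and rank $N$, and therefore
\begin{equation}\label{Gram}
G^2=\rho G\quad\text{and}\quad G\odot G=c\bfone+\mu^2\J.
\end{equation}
Thus $G$ is the Gram matrix of unit vectors $u_1,\ldots,u_n\in\RR^N$ with
\begin{equation}\label{Tight}
\sum_iu_iu_i^T=\rho\bfone.
\end{equation}
The diagonal of $G^2=\rho G$ gives $(n-1)\mu^2=\rho-1$, whence
\[\mu^2=\xi/N\quad\text{and}\quad c=\rho(1-\xi).\]
The orthogonal maps which permute the $2n$ vectors $\pm u_i$ correspond to the automorphisms
of $S$, provided that $\mu<1$.

We call $S$ \emph{thin} if it is regular and $\xi\leq\frac19$. In this case $N\geq8b+1$, and
\begin{equation}\label{Thin}
\rho\leq\frac98,\qquad\mu^2\leq\frac1{9N}\leq\frac1{81},\qquad n\mu^2=\rho\xi\leq\frac18.
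\end{equation}
\end{Num}

\begin{Lem}\label{Maxima}
Let $S$ be thin. On the unit sphere, the function
$F(\phi)=\sum_i\langle u_i,\phi\rangle^4$ attains its maximum exactly at the vectors $\pm u_i$.
\end{Lem}

\begin{proof}
We have $F(u_j)=1+\mu^2(\rho-1)$ for all $j$. Let $\phi$ be a unit vector with
$F(\phi)\geq F(u_1)$. Since $\sum_i\langle u_i,\phi\rangle^2=\rho$, some index satisfies
$\langle u_i,\phi\rangle^2\geq1/\rho\geq\frac89$, say $i=1$. We write
$\phi=\alpha u_1+\beta e$, where $e$ is a unit vector orthogonal to $u_1$ and
$\beta^2\leq\frac19$. By (\ref{Tight}), the numbers $e_i=\langle u_i,e\rangle$ satisfy
\[\sum_{i\neq1}G_{1,i}e_i=0,\qquad\sum_{i\neq1}e_i^2=\rho,\qquad|e_i|\leq1.\]
We expand $(\alpha G_{1,i}+\beta e_i)^4$ and sum over $i\neq1$. The term linear in $\beta$
vanishes, because $G_{1,i}^3=\mu^2G_{1,i}$. Hence
\[F(\phi)\leq(1-\beta^2)^2+\mu^2(\rho-1)+\rho\beta^2\big(6\mu^2+4\mu|\beta|+\beta^2\big).\]
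The last bracket is at most $\frac13$ by (\ref{Thin}). This gives
$F(\phi)\leq F(u_1)-\beta^2$, and so $\beta=0$.
\end{proof}

\section{Solutions from strongly regular graphs}

With a regular Seidel matrix we associate the two quartic forms
\[p(\phi)=\frac18|\phi|^4\quad\text{and}\quad f(\phi)=\frac1{24}\sum_iy_i^4,
\qquad\text{where }y_i=\langle u_i,\phi\rangle.\]
Their Hessians are $\frac12(|\phi|^2\bfone+2\phi\phi^T)$ and $\frac12\sum_iy_i^2u_iu_i^T$. In
particular
\[f*f=\frac18\sum_{i,j}G_{i,j}^2y_i^2y_j^2=\frac c8\sum_iy_i^4+\frac{\mu^2}8\Big(\sum_iy_i^2\Big)^2.\]
So the two relations (\ref{Gram}) imply that the span of $p$ and $f$ is closed under $*$. We
find
\begin{equation}\label{Table}
p*p=(N+8)p,\qquad p*f=\rho p+6f,\qquad f*f=\mu^2\rho^2p+3cf.
\end{equation}

\begin{Thm}\label{Solutions}
Let $S$ be a thin Seidel matrix. Put
\[\Delta=(1-\xi)(1-9\xi)+\frac{16\xi}N,\qquad
t=\frac{2\rho\mu^2}{1-3\xi+\sqrt\Delta},\qquad g=\frac1{12t+3c}.\]
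Then
\[V_S=g(tp+f)\]
is a real fixed point. Its symmetry group is isomorphic to the automorphism group of $S$. If
$S'$ is another thin Seidel matrix with the same $n$ and $b$, then $V_S$ and $V_{S'}$ are
equivalent if and only if $S$ and $S'$ are equivalent.

The tensor $\lambda$ of $V_S$ satisfies
\[\sum_k\lambda_{ijkk}=z\delta_{ij}\quad\text{and}\quad\|\lambda\|^2=\frac N2z(1-z),
\qquad\text{where }z=g\big((N+2)t+\rho\big).\]
\end{Thm}

\begin{proof}
By (\ref{Table}), the form $g(tp+f)$ is a fixed point if
\[g(12t+3c)=1\quad\text{and}\quad g\big((N+8)t^2+2\rho t+\mu^2\rho^2\big)=t.\]
We eliminate $g$ and use $3c-2\rho=\rho(1-3\xi)$. The result is
\begin{equation}\label{Quadratic}
(N-4)t^2-\rho(1-3\xi)t+\mu^2\rho^2=0.
\end{equation}
The discriminant is $\rho^2\Delta$, which is positive since $0<\xi\leq\frac19$. The number $t$
in the statement is the smaller root.

As $g>0$, Lemma~\ref{Maxima} shows that the maxima of $V_S$ on the unit sphere are the vectors
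$\pm u_i$. Conversely, these vectors determine $V_S$. This proves the claims on symmetries and
equivalence. The formula for the trace follows from
\[\lambda_{ijkl}=gt(\delta_{ij}\delta_{kl}+\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})
+g\sum_m(u_m)_i(u_m)_j(u_m)_k(u_m)_l\]
and (\ref{Tight}). Taking the double trace of (\ref{Tensor}) gives $Nz=Nz^2+2\|\lambda\|^2$.
\end{proof}

\begin{Ex}[Simplices]
The matrix $S=\J-\bfone$ is regular with $b=1$, and it is thin for $n\geq10$. The $u_i$ are the
vertices of a regular simplex. We recover one of the hypertetrahedral fixed points of Zia and
Wallace \cite{ZW}. Our ansatz is modeled on theirs.
\end{Ex}

\begin{Ex}[The McLaughlin graph]
This graph on $275$ vertices belongs to a regular Seidel matrix with eigenvalues $55$ and $-5$,
of multiplicities $23$ and $253$. It is thin. We obtain a fixed point with $N=253$ and symmetry
group $\ZZ_2\times\mathrm{Co}_3$.
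\end{Ex}

\begin{Ex}[Paley graphs]
Here $n=2N$ and $b=N$, so that
\[\Delta=-\frac{(N-5)(7N-3)}{(2N-1)^2}.\]
For $N>5$, equation (\ref{Quadratic}) has no real root. So the graphs which we need must have
very unequal eigenvalue multiplicities.
\end{Ex}

\section{The stability operator}

\begin{Thm}\label{Nondegenerate}
There is an absolute constant $N_0$ such that $V_S$ is nondegenerate for every thin Seidel
matrix $S$ with $N\geq N_0$.
\end{Thm}

\begin{proof}
All constants implied by $O(\cdot)$ are absolute. We put $\kappa=t+\rho\mu^2$ and note that
\[0<t\leq3\rho\mu^2,\qquad0<\kappa\leq4\rho\mu^2,\qquad N\kappa\leq\tfrac12.\]
For vectors $y,y'$ we write $y\vee y'=yy'^T+y'y^T$. The norm of a family of vectors or matrices
is the square root of the sum of the squared norms.

Let $Q\in\ker L$ be orthogonal to $\so(N)\cdot V_S$, with tensor $T$. We have to show that $Q=0$.
We introduce the symmetric matrices
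\[X_j=T(u_j,u_j,\cdot,\cdot)\quad\text{and}\quad Y=\frac1\rho\sum_jX_j,\]
so that $Y$ is the trace of $T$ over two indices. Further, we put
\begin{gather*}
w_j=X_ju_j,\qquad Z_{j,l}=T(u_j,u_j,u_l,u_l),\qquad d_j=Y(u_j,u_j),\\
A=\sum_ju_jw_j^T,\qquad\alpha_j=A(u_j,u_j),\qquad
B_{j,l}=\langle w_j,u_l\rangle+\langle w_l,u_j\rangle.
\end{gather*}
Note that $\sum_iZ_{i,j}=\rho d_j$. Orthogonality to $\so(N)\cdot V_S$ means that
$\sum_j\langle w_j,\Omega u_j\rangle=0$ for all skew matrices $\Omega$. Hence $A$ is symmetric.

The operator $L$ preserves the plane spanned by $p$ and $f$. There it has the eigenvector $V_S$,
with eigenvalue $1$. Computing the trace from (\ref{Table}), we find that the second eigenvalue is
\[g\big(2(N-4)t-\rho(1-3\xi)\big)=-g\rho\sqrt\Delta\neq0.\]
Since $L$ is selfadjoint, $Q$ is orthogonal to this plane. Therefore $\tr\,Y=0$ and $\sum_jd_j=0$.

\medskip\noindent\emph{Step 1: the equations.}
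Using $12gt-1=-3cg$, the equation $L(Q)=0$ becomes
\begin{equation}\label{Kernel}
cQ(\phi)=2\sum_iy_i^2X_i(\phi,\phi)+2t|\phi|^2Y(\phi,\phi).
\end{equation}
If $M,M'$ are symmetric matrices, then the tensor of the form $M(\phi,\phi)M'(\phi,\phi)$,
contracted twice with a vector $u$, is
$\frac16\big(M(u,u)M'+M'(u,u)M+2\,Mu\vee M'u\big)$.
We contract (\ref{Kernel}) twice with $u_j$ and use $\sum_iG_{i,j}^2X_i=cX_j+\rho\mu^2Y$. This yields
\begin{equation}\label{X}
2cX_j=\kappa Y+td_j\bfone+\sum_iZ_{i,j}u_iu_i^T+2t\,u_j\vee Yu_j+2\sum_iG_{i,j}\,u_i\vee X_iu_j.
\end{equation}
Now we sum (\ref{X}) over $j$, we apply it to $u_j$, and we evaluate it at $(u_l,u_l)$. The three
results are
\begin{gather}
(2c-N\kappa-4t)Y=\sum_id_iu_iu_i^T+4A,\label{Y}\\
\kappa Yu_j+td_ju_j+\sum_iG_{i,j}Z_{i,j}u_i=0,\label{Star}\\
cZ_{j,l}=\kappa(d_j+d_l)+4tG_{j,l}Y(u_j,u_l)+4\sum_iG_{i,j}G_{i,l}X_i(u_j,u_l).\label{Z}
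\end{gather}
For $j=l$, the last equation reduces to
\begin{equation}\label{Zdiag}
Z_{j,j}=-2\kappa d_j/c.
\end{equation}

\medskip\noindent\emph{Step 2: two signs.}
Put $\gamma=c-N\kappa-4t$. By (\ref{Thin}) we have $\gamma\geq\frac14$. Since $\sum_id_i=0$, the
matrix $\sum_id_iu_iu_i^T$ has squared norm $c\|d\|^2$. Its inner product with $Y$ is $\|d\|^2$,
so $\|d\|^2\leq c\|Y\|^2$. We pair (\ref{Y}) with $Y$, and we evaluate it at $(u_j,u_j)$. This gives
\[4\langle A,Y\rangle\geq\gamma\|Y\|^2\quad\text{and}\quad4\alpha_j=\gamma d_j.\]
Consequently
\begin{equation}\label{Signs}
\langle A,Y\rangle\geq0,\qquad\langle\alpha,d\rangle\geq0,\qquad
\|Y\|\leq16\|A\|\leq16\sqrt\rho\,\|w\|.
\end{equation}

\medskip\noindent\emph{Step 3: the size of $w$.}
Suppose that $Q\neq0$. By (\ref{Kernel}) the $X_j$ do not all vanish, and we normalize so that
$\|X\|=1$. Then the norms of $w$, $Y$, $d$, $\alpha$ and $B$ are $O(1)$. By (\ref{Zdiag}), the
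diagonal of $Z$ has norm $O(\mu^2)$.

For any family $R=(R_i)$ of symmetric matrices we have
\begin{equation}\label{Estimate}
\sum_{j\neq l}\Big(\sum_iG_{i,j}G_{i,l}R_i(u_j,u_l)\Big)^2=O(\mu^2\|R\|^2).
\end{equation}
Indeed, the terms with $i=j$ have square sum at most $\rho\mu^2\|R\|^2$, by (\ref{Tight}), and
so do those with $i=l$. By the Cauchy--Schwarz inequality, the remaining part has square sum at most
\[n\mu^4\sum_{i,j,l}R_i(u_j,u_l)^2=n\mu^4\rho^2\|R\|^2,\]
and $n\mu^2\leq\frac18$. Applying (\ref{Estimate}) with $R=X$ in (\ref{Z}), we get $\|Z\|=O(\mu)$.

From now on let $R_j=X_j-u_j\vee w_j$. We separate the term $i=j$ in the last sum of (\ref{X}) and
obtain
\begin{align*}
2cR_j={}&2\mu^2u_j\vee w_j+\kappa Y+td_j\bfone+\sum_iZ_{i,j}u_iu_i^T\\
&+2t\,u_j\vee Yu_j+2\sum_{i\neq j}G_{i,j}\,u_i\vee X_iu_j.
\end{align*}
As a family indexed by $j$, each of the six terms has norm $O(\mu)$. For the first and the fifth
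term this is clear. For the second and the third we use $\mu\sqrt n=O(1)$. For the fourth we use
that $G\odot G$ has operator norm $\rho$. For the sixth we use
$\|\sum_iu_ix_i^T\|^2\leq\rho\sum_i|x_i|^2$ and $\sum_j|X_iu_j|^2=\rho\|X_i\|^2$. Hence
\begin{equation}\label{Lower}
\|R\|=O(\mu)\quad\text{and}\quad1\leq2\|w\|+O(\mu).
\end{equation}

\medskip\noindent\emph{Step 4: the contradiction.}
We insert $X_i=u_i\vee w_i+R_i$ into (\ref{Z}). By (\ref{Gram}) we have
\[\sum_iG_{i,j}^2G_{i,l}\langle w_i,u_l\rangle=cG_{j,l}\langle w_j,u_l\rangle+\mu^2\alpha_l.\]
Together with (\ref{Estimate}) and (\ref{Lower}), this shows that for $j\neq l$
\begin{equation}\label{Zfine}
cZ_{j,l}=4cG_{j,l}B_{j,l}+h_j+h_l+E_{j,l},
\end{equation}
where $h=\kappa d+4\mu^2\alpha$ and $\|E\|=O(\mu^2)$.

Next we pair (\ref{Star}) with $w_j$ and sum over $j$:
\[\kappa\langle A,Y\rangle+t\sum_jd_jZ_{j,j}+\frac12\sum_{j,l}G_{j,l}Z_{j,l}B_{j,l}=0.\]
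Since $B_{j,j}=2Z_{j,j}$, the second sum and the diagonal terms of the third are $O(\mu^4)$. In
the other terms we substitute (\ref{Zfine}), and we use
\[\sum_{l\neq j}G_{j,l}B_{j,l}=\alpha_j+(\rho-2)Z_{j,j}.\]
The outcome is
\[\kappa\langle A,Y\rangle+2\mu^2\|B\|^2+\frac1c\langle h,\alpha\rangle=O(\mu^3).\]
The first and the third term are nonnegative by (\ref{Signs}). Because $A$ is symmetric,
\[\|B\|^2=2\rho\|w\|^2+2\tr(A^2)\geq2\|w\|^2.\]
It follows that $\|w\|^2=O(\mu)$. As $\mu^2\leq1/(9N)$, this contradicts (\ref{Lower}) for large $N$.
\end{proof}

\section{Solutions from Steiner systems}\label{SteinerSection}

A \emph{Steiner system} $S(2,k,v)$ consists of $v$ points and a family of $k$-element subsets,
called blocks, such that any two points $x\neq y$ lie in a unique block $xy$. Each point lies in
$r=(v-1)/(k-1)$ blocks, and there are $b=vr/k$ blocks. If $r>1$, then $k\leq r$ and hence
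$v\leq r^2$. A \emph{Hadamard matrix} is a square matrix with entries $\pm1$ and orthogonal rows.

\begin{Facts}\label{Existence}
For each $k$, a Steiner system $S(2,k,v)$ exists for all sufficiently large
$v\equiv1\pmod{k(k-1)}$ \cite{Wilson}. For each prime $q\equiv3\pmod4$, the quadratic character of
$\FF_q$ yields a Hadamard matrix of order $q+1$ \cite{Paley}. There is a Hadamard matrix of order
$92$ \cite{BGH}.
\end{Facts}

The next construction is due to Goethals and Seidel \cite{GS}, see also \cite{FMT}. The idea of
exploiting the many independent choices in constructions of this type goes back to Wallis
\cite{Wallis} and Fon-Der-Flaass \cite{FDF}.

\begin{Num}\label{Construction}
We fix a Steiner system with $k\geq9$ and $r\geq183$, and a Hadamard matrix of order $r+1$ of the form
\[H=\begin{pmatrix}H'&H'\\H'&-H'\end{pmatrix}.\]
Its rows and columns are numbered $0,\ldots,r$, and we arrange that all entries of row $0$ are $1$.
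For each point $x$ we choose a bijection $\pi_x$ from the set of blocks through $x$ onto
$\{1,\ldots,r\}$, and a sign $\sigma_{x,\ell}$ for each block $\ell$ through $x$. We define
$n=v(r+1)$ vectors $\psi_{x,s}\in\RR^b$, whose coordinates are indexed by the blocks, by
\[\psi_{x,s}(\ell)=\begin{cases}\sigma_{x,\ell}H_{\pi_x(\ell),s}&\text{if }x\in\ell,\\
0&\text{otherwise,}\end{cases}\qquad 0\leq s\leq r.\]
Each vector has squared length $r$. We have $\langle\psi_{x,s},\psi_{x,s'}\rangle=-1$ for $s\neq s'$, and
\[\langle\psi_{x,s},\psi_{y,s'}\rangle=\psi_{x,s}(xy)\,\psi_{y,s'}(xy)=\pm1\quad\text{for }x\neq y.\]
The $b\times n$ matrix $\Psi$ with these columns satisfies $\Psi\Psi^T=k(r+1)\bfone$. Hence
\[S=\Psi^T\Psi-r\bfone\]
is a regular Seidel matrix, and its positive eigenvalue has multiplicity $b$. It is thin, because
$9b\leq kb=n-v$.

We call the set of the $r+1$ indices $(x,s)$ the \emph{cluster} of $x$, and we put
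$C_x=\{\pm\psi_{x,s}\mid0\leq s\leq r\}$.
\end{Num}

We now make all choices independently and uniformly at random. We will use two simple estimates.
\begin{itemize}
\item[(a)] The vector $\psi_{x,0}$ is uniformly distributed over $2^r$ values. So $C_x$ equals a
prescribed set with probability at most $2(r+1)2^{-r}$.
\item[(b)] For $s\neq s'$, the function $\ell\mapsto\psi_{x,s}(\ell)\psi_{x,s'}(\ell)$ on the blocks
through $x$ is $-1$ on a uniformly distributed set of $(r+1)/2$ blocks. So it equals a prescribed
function with probability at most $\binom r{(r+1)/2}^{-1}\leq(r+1)2^{-r}$.
\end{itemize}

To recognize the clusters, we borrow a notion from the theory of Hadamard matrices,
cp.~\cite{Orrick}. Four distinct indices $i_1,\ldots,i_4$ form a \emph{closed quadruple} if the
product $S_{i_1,j}S_{i_2,j}S_{i_3,j}S_{i_4,j}$ is the same for all other indices $j$. Equivalences of
Seidel matrices preserve closed quadruples.

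\begin{Lem}\label{Clusters}
Any two indices in the same cluster lie in a closed quadruple. With probability at least
$1-2^{-105}$, every closed quadruple lies in a cluster.
\end{Lem}

\begin{proof}
Each column of $H'$ gives rise to a pair of columns of $H$. The entrywise product of the four columns
in two such pairs has all entries $1$. So these columns define a closed quadruple in each cluster,
which proves the first claim.

Let $(x_a,s_a)$, $1\leq a\leq4$, be distinct indices which do not all lie in one cluster. For a point
$y$ different from the $x_a$, the product in question at $j=(y,s)$ is
\begin{equation}\label{Product}
\prod_a\psi_{x_a,s_a}(x_ay)\cdot\prod_a\psi_{y,s}(x_ay).
\end{equation}
There are three cases.

Suppose that exactly two points occur an odd number of times among the $x_a$. We choose $y$ outside
the block which joins them. As a function of $s$, the expression (\ref{Product}) is then, up to sign,
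the product of two different rows of $H$. It is not constant, so the quadruple is not closed.

Suppose that the four points are distinct. At least $v-6k\geq v/2$ points $y$ lie on none of the blocks
$x_ax_{a'}$. For such $y$ the four blocks $x_ay$ are distinct. Given three rows of $H$, there is at most
one row whose product with them is constant. So (\ref{Product}) is independent of $s$ with probability
at most $1/(r-3)\leq\frac12$. These events are independent for different $y$, and they do not involve
the $s_a$. Hence this case has total probability at most $v^42^{-v/2}$.

Finally, suppose that $x_1=x_2=x$ and $x_3=x_4=x'$. Then the second factor in (\ref{Product}) is $1$.
Every block through $x$ contains a point $y\neq x,x'$. So if the quadruple is closed, then the function
$\psi_{x,s_1}\psi_{x,s_2}$ is determined up to sign by the choices made at $x'$. By (b), this case has
total probability at most
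\[v^2(r+1)^4\cdot2(r+1)2^{-r}\leq2(r+1)^92^{-r}\leq2^{-110}.\]
Since $v>8\cdot183$, the claim follows.
\end{proof}

We call the choices \emph{clustered} if every closed quadruple lies in a cluster. Let $\cP$ be the
group of those signed permutation matrices on $\RR^b$ whose underlying permutation of the blocks is
induced by an automorphism $\tau$ of the Steiner system. We have $|\cP|\leq v!\,2^b$.

\begin{Lem}\label{Monomial}
Let $S$ and $S'$ arise from clustered choices. Then every equivalence between $S$ and $S'$ is induced by
a matrix $P\in\cP$ with $P(C_x)=C'_{\tau(x)}$ for all $x$.
\end{Lem}

\begin{proof}
An equivalence carries the Gram matrix $S+r\bfone$ to $S'+r\bfone$. It is therefore induced by an
orthogonal map $P$ which sends each $\psi_i$ to some $\pm\psi'_j$. By Lemma~\ref{Clusters} it maps
clusters to clusters, so $P(C_x)=C'_{\tau(x)}$ for a permutation $\tau$ of the points. The span of $C_x$,
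and also that of $C'_x$, is the coordinate subspace belonging to the blocks through $x$. The subspaces for
$x$ and $y$ intersect in the coordinate axis of the block $xy$. Hence $P$ permutes the coordinate axes,
and it preserves the incidence between points and blocks.
\end{proof}

\begin{Thm}\label{Rigid}
With probability at least $1-2^{-100}$, the choices in \ref{Construction} are clustered and the only
automorphisms of $S$ are $\pm\bfone$. For fixed $k$ and $r\to\infty$, the number of equivalence classes of
such matrices $S$ is at least $\exp\big((1-o(1))vr\log r\big)$.
\end{Thm}

\begin{proof}
Put $\eta=2(r+1)^22^{-r}$. We fix $P\in\cP$ with $P\neq\pm\bfone$, and we claim that
\begin{equation}\label{Probability}
\Pr\big(P(C_x)=C_{\tau(x)}\text{ for all }x\big)\leq\eta^{v/4}.
\end{equation}

Suppose first that $\tau$ moves a point $y$. A block through $y$ which contains two fixed points is
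invariant, so it is the block joining $y$ and $\tau(y)$. Hence $\tau$ has at most $r+k\leq v/2$ fixed
points. On each cycle of $\tau$, the event in (\ref{Probability}) determines all the sets $C_x$ from one
of them. So at least $v/4$ of these independent sets are prescribed by the others, and
(\ref{Probability}) follows from (a).

Suppose now that $\tau$ is the identity. Then $P$ is given by a nonconstant sign function on the blocks.
We call a point \emph{mixed} if this function is not constant on the blocks through it. If $x$ is mixed and
$P(C_x)=C_x$, then $P\psi_{x,0}=\pm\psi_{x,s}$ for some $s\neq0$. On the blocks through $x$, the sign
function then equals $\pm\psi_{x,0}\psi_{x,s}$. By (b) this has probability at most $\eta$. Moreover, it is
possible only if each sign occurs on at least $(r-1)/2$ blocks through $x$, and we may assume that this
holds for all mixed points.

Any two points lie on a common block. So the blocks through the points which are not mixed all have the
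same sign, say $+1$. Since the sign function is not constant, there is a mixed point. All points on the
blocks of sign $-1$ through it are mixed. This gives at least $(k-1)(r-1)/2\geq v/4$ mixed points, and
(\ref{Probability}) follows by independence.

We sum (\ref{Probability}) over $P$. Since $b\leq vr/9$ and $r\geq183$, the sum is at most
\[v!\,2^b\eta^{v/4}\leq\big(v^42^{4r/9}\eta\big)^{v/4}
\leq\big(2(r+1)^{10}2^{-5r/9}\big)^{v/4}\leq2^{-5v}.\]
The matrices $P=\pm\bfone$ induce the automorphisms $\pm\bfone$ of $S$. Together with
Lemmas~\ref{Clusters} and~\ref{Monomial}, this proves the first assertion.

For the second assertion, put $j=\lceil2\log_2(r+1)\rceil$. Two columns of $H$ agree in $j$ independent
random rows with probability $2^{-j}$. Hence there is a set of at most $j$ rows, not containing row $0$,
which separates all columns. The set $C_x$ determines the set of the $\psi_{x,s}$ up to one common sign,
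since their mutual inner products are $-1$. If we also know the blocks and signs assigned to the separating
rows, then we know the label $s$ of each vector. This determines $\pi_x$ and all $\sigma_{x,\ell}$. So a
given set $C_x$ arises from at most $2(2r)^j$ choices at $x$.

By Lemma~\ref{Monomial}, each equivalence class thus arises from at most $v!\,2^b(2(2r)^j)^v$ clustered
choices. There are $(2^rr!)^v$ choices in total, and at least half of them have the properties in the first
assertion. The number of classes is therefore at least
\[\frac{(2^rr!)^v}{2\,v!\,2^b\,(2(2r)^j)^v}=\exp\big((1-o(1))vr\log r\big).\qedhere\]
\end{proof}

\begin{Ex}[An affine space]\label{Affine}
The lines of the affine space $\FF_{13}^3$ form a Steiner system with $v=2197$, $k=13$ and $r=183$. We take
for $H'$ a Hadamard matrix of order $92$. Then
\[n=404248,\qquad b=30927,\qquad N=373321.\]
By Theorems~\ref{Solutions} and~\ref{Rigid}, a random choice yields a fixed point with symmetry group
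$\{\pm\bfone\}$, with probability at least $1-2^{-100}$.
\end{Ex}

\begin{proof}[Proof of Theorem~\ref{MainA}]
Example~\ref{Affine} proves the first assertion. Let $q\equiv31\pmod{36}$ be a large prime and put $r=2q+1$.
Then $9$ divides $r$, so $v=8r+1\equiv1\pmod{72}$. By \ref{Existence} there are a Steiner system $S(2,9,v)$
and a Hadamard matrix $H'$ of order $q+1=(r+1)/2$. The matrices from \ref{Construction} have
\[N=v(r+1)-\tfrac19vr=\tfrac19(8r+1)(8r+9),\]
and $vr\log r=(\frac9{16}+o(1))N\log N$. For large $q$, Theorems~\ref{Solutions} and~\ref{Rigid} therefore
give more than $N^{N/2}$ inequivalent fixed points with symmetry group $\{\pm\bfone\}$. They are
nondegenerate by Theorem~\ref{Nondegenerate}.

The trace condition holds by Theorem~\ref{Solutions}, and the number $z$ depends only on $n$ and $b$. As
$q\to\infty$ we have $\xi\to\frac19$, $\rho\to\frac98$ and $\Delta\to0$. Hence $Nt\to\frac38$, $g\to\frac13$
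and $z\to\frac12$. This shows that $\|\lambda\|^2/N\to\frac18$.
\end{proof}

\section{Concluding remarks}

The fixed points above solve (\ref{Tensor}) because of the two matrix identities (\ref{Gram}). These depend
only on the parameters of a strongly regular graph, as in \cite{DGK}, and they say nothing about its
automorphisms. Cohn, Elkies, Kumar and Sch\"urmann \cite{CEKS} used the same principle to find balanced point
configurations on spheres which have no symmetries.

We did not compute the constant $N_0$ in Theorem~\ref{Nondegenerate}, so we do not claim nondegeneracy for
Example~\ref{Affine}. The statement in \ref{Loops} concerns formal power series only. Finally, our values of
$N$ are large, and we have not determined the smallest $N\geq2$ for which a fixed point with symmetry group
$\ZZ_2$ exists.

\end{document}
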